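\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Ld}{\mathsf{L}_{\bm\delta}}
\newcommand{\dist}{\operatorname{dist}}
\setlist[enumerate]{label={\rm(\roman*)}}

\begin{document}

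\title{Characterized subgroups of the circle and $P$-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $\I$ be an ideal on $\omega$. A subgroup of the circle $\T$ is $\I$-characterized if, for some integer sequence $(a_n)$, it consists of those $x$ for which $a_nx$ is $\I$-convergent to $0$. Using $\I^\star$-convergence instead, one obtains the $\I^\star$-characterized subgroups.

We prove that $\I$ is a $P$-ideal if and only if these two families of subgroups coincide, and in fact if and only if every $\I$-characterized subgroup is $\J^\star$-characterized for some ideal $\J$. We give a Diophantine description of the subgroups which are $\J^\star$-characterized for some $\J$. The smallest subgroup outside this class has cardinality $\mathfrak b$, and there is a Polishable $F_\sigma$ subgroup outside it. These results answer two questions of Filip\'ow, Kwela, Leonetti and Tryba.

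Finally, we determine the subgroups which are characterized by analytic $P$-ideals, and show that they include every analytic subgroup characterized by an arbitrary $P$-ideal. In particular, all such subgroups are Polishable and $F_{\sigma\delta}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $\T:=\mathbb R/\Z$, and $\|x\|$ for the distance from $x\in\T$ to $0$. Ideals on $\omega$ are assumed to be proper and to contain the ideal $\Fin$ of finite sets. The dual filter of an ideal $\I$ is denoted by $\I^\star$. Recall that $\I$ is a \emph{$P$-ideal} if any countably many of its members are contained, modulo finite sets, in a single member of $\I$. Topological notions for ideals refer to the Cantor space $\mathcal P(\omega)$.

Each sequence $\bm a=(a_n:n\in\omega)\in\Z^\omega$ and each ideal $\I$ give rise to two subgroups of $\T$:
\begin{align*}
\sH_{\bm a}(\I)&:=\{x\in\T:\{n:\|a_nx\|\ge\varepsilon\}\in\I\text{ for all }\varepsilon>0\},\\
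\sH^\star_{\bm a}(\I)&:=\{x\in\T:\textstyle\lim_{n\in S}a_nx=0\text{ for some }S\in\I^\star\}.
\end{align*}
The second is contained in the first, and they are equal when $\I$ is a $P$-ideal.

\begin{definition}
The members of
$$
\mathscr H(\I):=\{\sH_{\bm a}(\I):\bm a\in\Z^\omega\}
\quad\text{and}\quad
\mathscr H^\star(\I):=\{\sH^\star_{\bm a}(\I):\bm a\in\Z^\omega\}
$$
are called \emph{$\I$-characterized} and \emph{$\I^\star$-characterized}, respectively. A subgroup is \emph{$\star$-characterized} if it is $\J^\star$-characterized for at least one ideal $\J$.
\end{definition}

A subgroup of $\T$ is \emph{Polishable} if it carries a Polish group topology finer than the inherited one. Such a topology is unique.

The classical case is $\I=\Fin$. B\'ir\'o, Deshouillers and S\'os \cite{BDS} proved that $\mathscr H(\Fin)$ contains all countable subgroups, and B\'ir\'o \cite{Biro} that its members are Polishable. If the ideal may vary, then every subgroup is $\I$-characterized for some $\I$; see \cite{BSW} and \cite[Theorem 2.11]{FKLT}. Groups of the form $\sH^\star_{\bm a}(\I)$ were studied, in the language of filters, by Hart and Kunen \cite{HK}.

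Our starting point is the work of Filip\'ow, Kwela, Leonetti and Tryba \cite{FKLT}. They proved that $\I$ is a $P$-ideal exactly when $\sH_{\bm a}(\I)=\sH^\star_{\bm a}(\I)$ for all $\bm a$. They asked whether the equality $\mathscr H(\I)=\mathscr H^\star(\I)$ is enough, whether every subgroup is $\star$-characterized, and whether subgroups characterized by analytic $P$-ideals are Polishable. Leonetti \cite{Leo} answered the third question, by showing that all members of $\mathscr H(\I)$ are Polishable if and only if $\I$ is an analytic $P$-ideal.

We answer the first two questions and strengthen the answer to the third. More precisely, we prove the following in $\mathsf{ZFC}$:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\I$ is a $P$-ideal if and only if $\mathscr H(\I)=\mathscr H^\star(\I)$, if and only if the single group $\sH_{(n!)}(\I)$ is $\star$-characterized (see Theorem \ref{thm:P});
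\item a subgroup is $\star$-characterized if and only if it is closed under a certain kind of Diophantine approximation (see Theorem \ref{thm:star});
\item this can fail for a Polishable $F_\sigma$ subgroup, and the least cardinality at which it fails is $\mathfrak b$ (see Theorem \ref{thm:james} and Corollary \ref{cor:b});
\item the subgroups characterized by analytic $P$-ideals admit a similar description, and they are exactly the analytic subgroups characterized by arbitrary $P$-ideals (see Theorem \ref{thm:analytic}).
\end{enumerate}

Section \ref{sec:main} contains the statements. The tools are developed in Section \ref{sec:aux}, and the proofs are completed in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{The $P$-property}

By \cite[Theorem 2.3]{FKLT}, if $\I$ is not a $P$-ideal and $\bm a$ is a positive sequence with $a_{n+1}/a_n\to\infty$, then $\sH_{\bm a}(\I)\ne\sH^\star_{\bm a}(\I)$. For the factorials, we show that the inequality persists however the sequence and the ideal on the right-hand side are changed.

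\begin{theorem}\label{thm:P}
For an ideal $\I$ on $\omega$, the following are equivalent\textup{:}
\begin{enumerate}
\item $\I$ is a $P$-ideal\textup{;}
\item $\mathscr H(\I)=\mathscr H^\star(\I)$\textup{;}
\item every $\I$-characterized subgroup is $\star$-characterized\textup{;}
\item $\sH_{(n!)}(\I)$ is $\star$-characterized.
\end{enumerate}
\end{theorem}

Thus the answer to \cite[Question 2.4]{FKLT} is positive. Since there are ideals without the $P$-property, the answer to \cite[Question 2.14]{FKLT} is negative: not every subgroup is $\star$-characterized.

\subsection{Which subgroups are $\star$-characterized?}

For $x\in\T$ and $r\in\omega$, put
$$
\langle x\rangle_r:=\{cx:c\in\Z,\ |c|\le r\}.
$$
Given a sequence $\bm\delta=(\delta_k:k\in\omega)$ of positive reals and sets $E_k\subseteq\T$, define
$$
\Ld(E_k):=\{y\in\T:\dist(y,E_k)<\delta_k\text{ for all sufficiently large }k\}.
$$
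Here $k$ is a bound variable. As in \cite{FKLT}, we denote by $\bm u$ the sequence $u_n:=n$. Condition (iii) below mentions neither ideals nor characters.

\begin{theorem}\label{thm:star}
For a subgroup $H$ of $\T$, the following are equivalent\textup{:}
\begin{enumerate}
\item $H$ is $\star$-characterized\textup{;}
\item $H=\sH^\star_{\bm u}(\I)=\sH_{\bm u}(\I)$ for some ideal $\I$\textup{;}
\item there are a sequence $\bm\delta$ of positive reals and, for each $x\in H$, a sequence of positive integers $r_k(x)\to\infty$, such that
$$
\Ld\bigl(\langle x_1\rangle_{r_k(x_1)}+\dots+\langle x_d\rangle_{r_k(x_d)}\bigr)\subseteq H
$$
for all $d\ge1$ and $x_1,\dots,x_d\in H$.
\end{enumerate}
\end{theorem}

Recall that $\mathfrak b$ is the least size of a subset of $\omega^\omega$ which is unbounded under eventual domination.

\begin{corollary}\label{cor:b}
The least cardinality of a subgroup of $\T$ which is not $\star$-characterized is $\mathfrak b$.
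\end{corollary}

The groups in \cite[Corollary 2.12 and Proposition 2.13]{Leo} are not characterized by analytic $P$-ideals because they are not Polishable. The next result shows that there is a further obstruction, which applies to all $P$-ideals.

\begin{theorem}\label{thm:james}
There is a Polishable $F_\sigma$ subgroup of $\T$ which is not $\star$-characterized. In particular, it is not $\I$-characterized for any $P$-ideal $\I$.
\end{theorem}

\subsection{Which subgroups are characterized by $P$-ideals?}

For a sequence $\bm x=(x_i:i\in\omega)$ in $\T$, let $\Sigma(\bm x)$ be the set of all finite sums $\sum_ic_ix_i$ with $c_i\in\{-1,0,1\}$.

\begin{theorem}\label{thm:analytic}
For a subgroup $H$ of $\T$, the following are equivalent\textup{:}
\begin{enumerate}
\item $H$ is $\I$-characterized for some analytic $P$-ideal $\I$\textup{;}
\item $H$ is analytic, and it is $\I$-characterized for some $P$-ideal $\I$\textup{;}
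\item $H$ is Polishable and, with respect to its Polish topology, there are neighborhoods $W_0,W_1,\dots$ of $0$, finite sets $D_0\subseteq D_1\subseteq\cdots$ whose union is a dense subgroup, and a sequence $\bm\delta$ of positive reals, such that
$$
\Ld\bigl(D_k+\Sigma(\bm x)\bigr)\subseteq H
\quad\text{for all }\bm x\in\textstyle\prod_iW_i.
$$
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:james}, the approximation condition in (iii) cannot be omitted, even for $F_\sigma$ subgroups.

If $\I$ is an analytic $P$-ideal, then each $\sH_{\bm a}(\I)$ is $F_{\sigma\delta}$ by \cite[Theorem 2.5(i)]{FKLT} and Polishable by \cite[Theorem 2.11]{Leo}. Theorem \ref{thm:analytic} removes the definability assumption on the ideal from both results.

\begin{corollary}\label{cor:dichotomy}
Let $\I$ be any $P$-ideal. Then each $\I$-characterized subgroup is either Polishable and $F_{\sigma\delta}$, or not analytic.
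\end{corollary}

The second alternative occurs for every non-analytic $P$-ideal \cite[Corollary 2.4]{Leo}. Without the $P$-property, the dichotomy fails already for an $F_\sigma$ ideal \cite[Corollary 2.15]{FKLT}.

Our proof of Theorem \ref{thm:P} uses the arithmetic of the factorials, and it does not settle the following.

\begin{question}
Can $(n!)$ be replaced in Theorem \ref{thm:P}(iv) by any sequence of positive integers with $a_{n+1}/a_n\to\infty$?
\end{question}

\section{Auxiliary results}\label{sec:aux}

We begin with a quantitative form of Kronecker's theorem. Statements of this kind are central in \cite{BDS,BS}, and our proof is a Fourier argument in the style of Bogolyubov and F{\o}lner. The features we need are that each point has its own weight, and that the constants do not depend on the number of points.

\begin{lemma}\label{lem:kronecker}
Let $x_1,\dots,x_d,y\in\T$ and $\delta>0$. Let $r_i\ge1$ be integers and $\varepsilon_i>0$ be reals with $\sum_{i}1/(r_i\varepsilon_i^2)\le1$. If
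$$
\dist\bigl(y,\langle x_1\rangle_{r_1}+\dots+\langle x_d\rangle_{r_d}\bigr)\ge\delta,
$$
then there is an integer $n$ such that
$$
1\le n\le6/\delta,\qquad \|ny\|\ge1/6,\qquad \|nx_i\|\le\varepsilon_i\ \text{ for }i=1,\dots,d.
$$
\end{lemma}

\begin{proof}
Note that $\delta\le1/2$. Write $T_zg:=g(\,\cdot-z)$ and $e(z):=e^{2\pi iz}$. For $0<t\le\delta$, define a nonnegative function on $\T$ by
$$
f_t:=\sum_{c_1=1}^{r_1}\cdots\sum_{c_d=1}^{r_d}T_{c_1x_1+\dots+c_dx_d}\mathbf 1_{[0,t)},
$$
and put $f:=f_\delta$. By Parseval's identity, $\mu(n):=|\widehat f(n)|^2/\|f\|_2^2$ is a probability measure on $\Z$, and
$$
\Delta(z):=\sum_{n\in\Z}\mu(n)\,|1-e(nz)|^2=\frac{\|f-T_zf\|_2^2}{\|f\|_2^2}.
$$
If $g\ge0$, then a sum of $r$ translates of $g$ has squared norm at least $r\|g\|_2^2$, while a difference of two translates has squared norm at most $2\|g\|_2^2$. We apply this twice.

First, $f=\sum_{c=1}^{r_i}T_{cx_i}g$ for some $g\ge0$, and $f-T_{x_i}f$ is a difference of two translates of $g$. Hence $\Delta(x_i)\le2/r_i$. Since $|1-e(z)|\ge4\|z\|$, Markov's inequality gives
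$$
\mu\{n:\|nx_i\|>\varepsilon_i\text{ for some }i\}\le\sum_i\frac1{8r_i\varepsilon_i^2}\le\frac18.
$$

Second, for $0<t\le\delta/16$ we have $f-T_tf=f_t-T_\delta f_t$ and $f\ge\sum_{c=0}^{15}T_{ct}f_t$. Hence $\Delta(t)\le1/8$. For $|n|>6/\delta$, the mean of $|1-e(nt)|^2$ over these $t$ is at least $2-16/(\pi|n|\delta)\ge1$. Therefore $\mu\{n:|n|>6/\delta\}\le1/8$.

Finally, the hypothesis on $y$ gives $f\cdot T_yf=0$, so $\Delta(y)=2$. If $\|ny\|<1/6$, then $|1-e(ny)|^2<1$. Thus $p:=\mu\{n:\|ny\|\ge1/6\}$ satisfies $2\le4p+(1-p)$, that is, $p\ge1/3$. As $1/3>1/8+1/8$, some $n$ with $\|ny\|\ge1/6$ avoids both exceptional sets. It is nonzero, and $|n|$ is as required.
\end{proof}

The next lemma is a gliding hump argument, and it is the source of all our negative results. Given $x_0\in\T$ and a function $\sigma:\langle x_0\rangle\times\omega\to(0,1]$, call a sequence $(h_j:j\in\omega)$ in $\langle x_0\rangle$ \emph{$\sigma$-separated} if
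$$
\|h_j\|\le4^{-j}\sigma(h_i,i)\quad\text{for all }i<j.
$$

\begin{lemma}\label{lem:hump}
Let $H$ be $\star$-characterized and $x_0\in H$. Then there is a function $\sigma$ with the following property. If $(h_j)$ is $\sigma$-separated and $\sum_jh_j\in H$, then there are integers $m_j\to\infty$, with $1\le m_j\le2^j$, such that $\sum_jc_jh_j\in H$ for all integers $c_j$ with $|c_j|\le m_j$.
\end{lemma}

\begin{proof}
Write $H=\sH^\star_{\bm b}(\J)$, and fix $S\in\J^\star$ with $\lim_{n\in S}b_nx_0=0$. For $h\in\langle x_0\rangle$ and $i\in\omega$, the set $A(h,i):=\{n\in S:\|b_nh\|>4^{-i}\}$ is finite. Choose $\sigma(h,i)\in(0,1]$ so that $|b_n|\sigma(h,i)\le1$ for all $n\in A(h,i)$.

Let $(h_j)$ be $\sigma$-separated with $x:=\sum_jh_j\in H$. By the choice of $\sigma$, the sets $A_j:=A(h_j,j)$ are pairwise disjoint. For $n\in S$, put
$$
R(n):=\sum_{j:\,n\notin A_j}2^j\|b_nh_j\|.
$$
The $j$th term is at most $2^{-j}$ and tends to $0$ along $S$. So $\lim_{n\in S}R(n)=0$.

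Pick $T\in\J^\star$ with $T\subseteq S$ and $\lim_{n\in T}b_nx=0$. Let $\varepsilon_j$ be the maximum of $\|b_nh_j\|$ over $n\in T\cap A_j$, with $\max\emptyset:=0$. For such $n$ we have $\|b_nh_j\|\le\|b_nx\|+R(n)$. Since the $A_j$ are disjoint, it follows that $\varepsilon_j\to0$. Choose integers $m_j\to\infty$ with $1\le m_j\le2^j$ and $m_j\varepsilon_j\to0$.

Let $y=\sum_jc_jh_j$ with $|c_j|\le m_j$. Then $\|b_ny\|\le R(n)+m_j\varepsilon_j$ for $n\in T\cap A_j$, and $\|b_ny\|\le R(n)$ for all other $n\in T$. Each $A_j$ is finite, so $\lim_{n\in T}b_ny=0$ and $y\in H$.
\end{proof}

To apply this lemma, we need a cyclic group within which the values $n!h$ can be prescribed.

\begin{lemma}\label{lem:factorial}
There is $x_0\in\T$ with $\sum_n\|n!x_0\|<\infty$ and with the following property. Let $p\ge1$, and let $(t_n)$ be a finitely supported sequence in $\T$ with $t_n=0$ for $n<p$. Then some $h\in\langle x_0\rangle$ satisfies
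$$
\sup_n\|n!h-t_n\|\le2/p,\quad\text{and in particular}\quad\|h\|\le2/p.
$$
If $t_n=0$ for all $n\ne p$, we may also require $\sum_n\|n!h-t_n\|\le4/p$.
\end{lemma}

\begin{proof}
Put $\nu(x):=\sum_{n\in\omega}\|n!x\|$. Since $\sum_{n<N}n!\le2(N-1)!$, we have $\nu(1/N!)\le2/N$ for $N\ge1$. Define
$$
N_0:=2,\qquad N_{i+1}:=2^{i+1}N_i!,\qquad s_i:=\sum_{l\le i}\frac1{N_l!},\qquad x_0:=\sum_{l\in\omega}\frac1{N_l!}.
$$
Then $\nu(x_0-s_i)\le4/N_{i+1}$, so $\nu(x_0)<\infty$.

For $i\ge1$, the integer $N_i!\,s_i$ is congruent to $1$ modulo $N_i!/N_{i-1}!$. Every prime up to $N_i$ divides this modulus, because $N_i\ge2N_{i-1}$. Hence $s_i$ has order $N_i!$ in $\T$. Given a rational $g\in\T$, for all large $i$ we can therefore write $g=ms_i$ with $0\le m<N_i!$, and then $\nu(mx_0-g)\le2^{1-i}$. Thus every rational is approximated in $\nu$ by elements of $\langle x_0\rangle$.

Now represent each $t_n$ in $[0,1)$ and let $g:=\sum_m\lfloor(m+1)t_m\rfloor/(m+1)!$. With $q:=\max\{n+1,p\}$, we have
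$$
n!g\equiv\frac{\lfloor(n+1)t_n\rfloor}{n+1}+R_n\pmod 1,
\qquad
0\le R_n\le n!\sum_{m\ge q}\frac m{(m+1)!}=\frac{n!}{q!}\le\frac1p.
$$
The first term lies in $[t_n-1/p,t_n]$. Hence $\|n!g-t_n\|\le1/p$ for all $n$. If only $t_p$ is nonzero, then $0\le g<1/p!$ and $(p+1)!g\in\Z$, so $\sum_n\|n!g-t_n\|\le2/p+1/p$. It remains to pick $h\in\langle x_0\rangle$ with $\nu(h-g)\le1/p$.
\end{proof}

For the rest of this section, fix a $P$-ideal $\I$ and a sequence $\bm a$ such that $H:=\sH_{\bm a}(\I)$ is analytic. Changing one term does not affect $H$, so we assume $a_0=1$. Let $\F:=\{S\in\I^\star:0\in S\}$, and for $S\in\F$ put
$$
G_S:=\{x\in\T:\textstyle\lim_{n\in S}a_nx=0\},\qquad|x|_S:=\sup_{n\in S}\|a_nx\|.
$$
Then $H=\bigcup_{S\in\F}G_S$. Each $(G_S,|\cdot|_S)$ is a Polish group, since it is isometric to a closed subgroup of the group of sequences in $\T^S$ tending to $0$. If $T\setminus S$ is finite, then $G_S\subseteq G_T$ and the inclusion is continuous.

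Call a sequence in $H$ \emph{null} if it lies in some $G_S$ and converges to $0$ there. By the $P$-property, countably many points of $H$ always lie in a single $G_S$, and countably many null sequences always converge to $0$ in a single $G_S$.

\begin{lemma}\label{lem:gauge}
For each sequence $(d_j)$ in $H$ there are $S\in\F$ and reals $\eta_j>0$ with the following property. If $T\in\F$, $T\subseteq S$, $x\in G_T$ and $\|x-d_j\|<\eta_j$, then $d_j\in G_T$,
$$
|d_j|_T\le|x|_T+2^{-j},\quad\text{and}\quad|x-d_j|_T\le2^{-j}+\sup_{n\in T,\,n\ge j}\|a_nx\|.
$$
\end{lemma}

\begin{proof}
Take $S$ such that $G_S$ contains all $d_j$. Choose $N_j>j$ with $\|a_nd_j\|\le2^{-j}$ for all $n\in S$, $n\ge N_j$. Then choose $\eta_j$ with $|a_n|\eta_j\le2^{-j}$ for all $n<N_j$. Both estimates follow by treating $n<N_j$ and $n\ge N_j$ separately.
\end{proof}

The proof of the next result is modelled on Solecki's proof \cite{Sol} that analytic $P$-ideals are Polishable. It also uses a theorem of Feng \cite{Feng}: if $X$ is an analytic subset of a Polish space and $R\subseteq X^2$ is open, symmetric and irreflexive, then either $X$ is a countable union of sets containing no $R$-related pair, or $X$ contains a Cantor set any two distinct points of which are $R$-related.

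\begin{proposition}\label{prop:polish}
There is a Polish group topology $\tau$ on $H$, finer than the inherited one, such that every null sequence $\tau$-converges to $0$, and every sequence which $\tau$-converges to $0$ has a null subsequence.
\end{proposition}

\begin{proof}
Let $\K$ be the family of closed sets $K\subseteq\T$ which contain all but finitely many terms of every null sequence. It is stable under finite intersections and under $K\mapsto-K$, and it contains the closed neighborhoods of $0$. All closures below are taken in $\T$.

\begin{claim}\label{cl:subseq}
If $(g_j)$ is a sequence in $H$ and each $K\in\K$ contains all but finitely many $g_j$, then $(g_j)$ has a null subsequence.
\end{claim}

\begin{proof}
We may assume that all $g_j$ are nonzero. Apply Lemma \ref{lem:gauge} to $(g_j)$, and decrease $\eta_j$ so that $\eta_j<\|g_j\|/2$. The closed set
$$
K:=\{x\in\T:\|x-g_j\|\ge\eta_j\text{ for all }j\}
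$$
contains no $g_j$, so $K\notin\K$. Hence there are a null sequence $(h_i)$ and indices $j(i)$ with $\|h_i-g_{j(i)}\|<\eta_{j(i)}$ for all $i$. As $\|h_i\|\to0$ and $\|h_i\|>\|g_{j(i)}\|/2$, we have $j(i)\to\infty$. The first estimate of Lemma \ref{lem:gauge} shows that $(g_{j(i)})$ is null.
\end{proof}

\begin{claim}\label{cl:cover}
For each $K\in\K$, the group $H$ is a countable union of sets $A$ with $A-A\subseteq K$.
\end{claim}

\begin{proof}
We may assume $K=-K$. If the claim fails, Feng's theorem gives a Cantor set $C\subseteq H$ with $x-x'\notin K$ for all distinct $x,x'\in C$. Apply Lemma \ref{lem:gauge} to a dense sequence $(d_j)$ in $C$. By the Baire category theorem, there is $x\in C$, different from all $d_j$, such that $\|x-d_j\|<\eta_j$ for infinitely many $j$. By the second estimate of the lemma, the corresponding differences $x-d_j$ form a null sequence. None of them lies in $K$, which is a contradiction.
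\end{proof}

\begin{claim}\label{cl:base}
There are symmetric sets $K_0\supseteq K_1\supseteq\cdots$ in $\K$ such that every member of $\K$ contains some $K_m$.
\end{claim}

\begin{proof}
Call $A\subseteq H$ \emph{thin} if $\overline{A-A}\notin\K$. We first check that $H$ is not a countable union of thin sets $A_i$. Otherwise, choose for each $i$ a null sequence outside $\overline{A_i-A_i}$, and choose $S$ such that all these sequences converge to $0$ in $G_S$. The sets $\overline{A_i}\cap G_S$ are closed in $G_S$ and cover it, so one of them has nonempty interior in $G_S$. Then $\overline{A_i-A_i}$ contains a neighborhood of $0$ in $G_S$, which is impossible.

Let $\pi:\omega^\omega\to\T$ be continuous with range $H$. Remove from $\omega^\omega$ all basic open sets whose image is a countable union of thin sets. The remaining closed set $X$ is nonempty, and no nonempty relatively open $U\subseteq X$ has a thin image. That is,
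$$
K_U:=\overline{\pi[U]-\pi[U]}\in\K.
$$
Given $K\in\K$, write $H=\bigcup_iA_i$ as in Claim \ref{cl:cover}. By the Baire category theorem in $X$, some nonempty basic open $U\subseteq X$ has $\pi[U]\subseteq\overline{A_i}$ for some $i$. Then $K_U\subseteq K$. So finite intersections of the countably many sets $K_U$, with $U$ basic, provide the $K_m$.
\end{proof}

Put $V_m:=K_m\cap H$. For each $m$ there is $j$ with $V_j-V_j\subseteq V_m$. Otherwise, pick $x_j,x_j'\in V_j$ with $x_j-x_j'\notin K_m$. Two applications of Claim \ref{cl:subseq} give a subsequence along which both $(x_j)$ and $(x_j')$ are null. Their difference is then null, contrary to $K_m\in\K$.

Hence the $V_m$ form a base at $0$ for a metrizable group topology $\tau$ on $H$, finer than the inherited one. It is separable by Claim \ref{cl:cover}. The assertions about null sequences follow from the definition of $\K$ and from Claim \ref{cl:subseq}. Fix a group norm $|\cdot|$ which induces $\tau$ and satisfies $|x|\ge\|x\|$.

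To prove completeness, let $g_j\in H$ satisfy $\sum_j|g_j|<\infty$. Taking sums in $\T$, define
$$
\mathcal B:=\Bigl\{B\subseteq\omega:\sum_{j\in B}g_j\in H\Bigr\}.
$$
This set is analytic and invariant under finite changes. So it is meager or comeager, by the topological zero--one law \cite[Theorem 8.47]{Kec}.

Suppose that $\mathcal B$ is meager. By the usual description of meager sets \cite[Theorem 5.2]{Blass}, there are $B_0\subseteq\omega$ and a partition of $\omega$ into finite intervals $I_k$ such that no member of $\mathcal B$ agrees with $B_0$ on infinitely many $I_k$. The points $h_k:=\sum_{j\in B_0\cap I_k}g_j$ satisfy $|h_k|\to0$, so they have a null subsequence. Hence there are $S\in\F$ and an infinite set $M$ such that $\sum_{k\in M}h_k$ converges in $G_S$. Then $\bigcup_{k\in M}(B_0\cap I_k)\in\mathcal B$, a contradiction.

Thus $\mathcal B$ is comeager, and so it contains some set together with its complement. It follows that $\sum_jg_j\in H$. For each $m$ and all large $N$, every finite sum $g_N+\dots+g_{N'}$ lies in $K_m$. Since $K_m$ is closed in $\T$, we get $\sum_{j\ge N}g_j\in V_m$. So the series converges in $\tau$, and the norm is complete.
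\end{proof}

We keep the norm $|\cdot|$ from this proof. The last lemma allows us to control it by inequalities involving any finite number of small elements.

\begin{lemma}\label{lem:domination}
Let $S\in\F$ and $\varepsilon>0$. There are positive reals $\rho_0,\rho_1,\dots$ with the following property. If $N\in\omega$ and $g,x_0,\dots,x_N\in H$ satisfy $|x_i|<\rho_i$ for all $i\le N$ and
$$
\|a_ng\|\le\rho_0+2\sum_{i\le N}\|a_nx_i\|\quad\text{for all }n\in S,
$$
then $|g|\le\varepsilon$.
\end{lemma}

\begin{proof}
Call a sequence of functions $\omega\to[0,\infty)$ \emph{null} if it tends to $0$ pointwise, and uniformly on some member of $\F$. For $x\in H$, put $w_x(n):=\|a_nx\|$. Then a sequence $(x_j)$ in $H$ is null if and only if $(w_{x_j})$ is null.

Suppose that $(w_{m,j})_j$ is null for each $m\ge1$. By the $P$-property, all these sequences converge uniformly on a single $T\in\F$. Choose $j(m)$ so that $w_{m,j(m)}\le1/m$ on $T\cup[0,m]$. The diagonal sequence $(w_{m,j(m)})_m$ is then null.

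Call a set $\cO$ of functions \emph{absorbing} if it contains all but finitely many terms of every null sequence. In particular, such a set contains $0$. We claim that if $\cO$ is absorbing, then so is
$$
\cO[\rho]:=\{w:w+\rho+2w_x\in\cO\text{ for all }x\in H\text{ with }|x|<\rho\}
$$
for some $\rho>0$. Otherwise, for each $m\ge1$ there is a null sequence outside $\cO[1/m]$. Diagonalizing, we obtain a null sequence $(w_m)$ and points $x_m\in H$ such that $|x_m|<1/m$ and $w_m+1/m+2w_{x_m}\notin\cO$. By Proposition \ref{prop:polish}, the sequence $(x_m)$ has a null subsequence. Along it, the functions $w_m+1/m+2w_{x_m}$ form a null sequence outside $\cO$, which is impossible.

Now let $\cO_0$ be the set of all $w$ such that $|g|\le\varepsilon$ whenever $g\in H$ and $w_g\le w$ on $S$. If $(w_j)$ is null and $w_{g_j}\le w_j$ on $S$, then $(g_j)$ is null, so $|g_j|\to0$. Hence $\cO_0$ is absorbing. Recursively choose $\rho_i>0$ so that $\cO_{i+1}:=\cO_i[\rho_i]$ is absorbing. Since $0\in\cO_{N+1}$, we get
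$$
\sum_{i\le N}(\rho_i+2w_{x_i})\in\cO_0
$$
whenever $|x_i|<\rho_i$ for all $i\le N$. This proves the lemma.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:P}]
The implication (i) $\Rightarrow$ (ii) holds because $\sH_{\bm a}(\I)=\sH^\star_{\bm a}(\I)$ for $P$-ideals. The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are trivial.

\medskip

(iv) $\Rightarrow$ (i). Put $H:=\sH_{(n!)}(\I)$. Let $B_0,B_1,\ldots\in\I$; we may assume that these sets are pairwise disjoint. Define $t_n:=3^{-k-1}$ for $n\in B_k$, and $t_n:=0$ for $n\notin\bigcup_kB_k$. Then $(t_n)$ is $\I$-convergent to $0$.

The point $x_0$ of Lemma \ref{lem:factorial} belongs to $H$. Let $\sigma$ be given by Lemma \ref{lem:hump}. We choose integers $p_0<p_1<\cdots$ and points $h_j\in\langle x_0\rangle$, in the order $p_0,p_1,h_0,p_2,h_1,\dots$, as follows. The integer $p_j\ge4^j$ is taken so large that
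$$
2/p_j\le4^{-j}\sigma(h_i,i')\quad\text{for all }i\le j-2\text{ and }i'\le j.
$$
With $I_j:=[p_j,p_{j+1})$, the point $h_j$ is given by Lemma \ref{lem:factorial}, so that
$$
\gamma_j(n):=n!h_j-t_n\mathbf 1_{I_j}(n)\quad\text{satisfies}\quad\sup_n\|\gamma_j(n)\|\le2/p_j.
$$
Since $\|h_j\|\le2/p_j$, both $(h_{2j})_j$ and $(h_{2j+1})_j$ are $\sigma$-separated.

For $n\ge p_0$, let $j(n)$ be the index with $n\in I_{j(n)}$. Note that $\lim_n\gamma_j(n)=0$ for each $j$. So, for all integers $c_j$ with $|c_j|\le2^j$, dominated convergence gives
\begin{equation}\label{eq:track}
n!\sum_jc_jh_j-c_{j(n)}t_n=\sum_jc_j\gamma_j(n)\longrightarrow0\quad\text{as }n\to\infty.
\end{equation}
In particular, $\sum_jh_{2j}$ and $\sum_jh_{2j+1}$ belong to $H$. Apply Lemma \ref{lem:hump} to both series and add the results. We obtain $m_j\to\infty$, with $1\le m_j\le2^j$, such that $\sum_jc_jh_j\in H$ whenever $|c_j|\le m_j$.

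Choose positive integers $l_j\to\infty$ with $c_j:=(3^{l_j}-1)/2\le m_j$, and let $y:=\sum_jc_jh_j\in H$. For $k<l_j$ we have
$$
\|c_j3^{-k-1}\|=\tfrac12\bigl(1-3^{-k-1}\bigr)\ge\tfrac13.
$$
By \eqref{eq:track}, the set $\{n:\|n!y\|\ge1/4\}$ contains all but finitely many elements of each $B_k$. This set belongs to $\I$, because $y\in H$. Hence $\I$ is a $P$-ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
The implication (ii) $\Rightarrow$ (i) is trivial.

\medskip

(i) $\Rightarrow$ (iii). Let $H=\sH^\star_{\bm a}(\I)$, and put $\delta_k:=2^{-k}/(1+|a_k|)$. For each $x\in H$, pick $S_x\in\I^\star$ with $\lim_{k\in S_x}a_kx=0$. Then pick positive integers $r_k(x)\to\infty$ with $\lim_{k\in S_x}r_k(x)\|a_kx\|=0$. If $y\in\Ld\bigl(\sum_i\langle x_i\rangle_{r_k(x_i)}\bigr)$, then
$$
\|a_ky\|\le2^{-k}+\sum_{i=1}^dr_k(x_i)\|a_kx_i\|
$$
for all large $k$. The right-hand side tends to $0$ along $\bigcap_iS_{x_i}\in\I^\star$, so $y\in H$.

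\medskip

(iii) $\Rightarrow$ (ii). Suppose first that $H\ne\T$. Condition (iii) survives when the $\delta_k$ and the $r_k(x)$ are decreased. So we may assume that $\delta_k$ decreases to $0$, and that $r_k(x)$ is nondecreasing in $k$. For $n\in\omega$ and $x\in H$, put
$$
\kappa(n):=\min\{k:n\le6/\delta_k\},\qquad
S_x:=\{n\in\omega:\|nx\|\le r_{\kappa(n)}(x)^{-1/3}\}.
$$
Since $\kappa(n)\to\infty$, we have $nx\to0$ along $S_x$. Let $\I$ be generated by $\Fin$ and the complements of the sets $S_x$. We claim that
\begin{equation}\label{eq:infinite}
\{n\in S_{x_1}\cap\dots\cap S_{x_d}:\|ny\|\ge1/12\}\ \text{ is infinite}
\end{equation}
for all $x_1,\dots,x_d\in H$ and $y\notin H$. This will show that $\I$ is proper and that $H\subseteq\sH^\star_{\bm u}(\I)\subseteq\sH_{\bm u}(\I)\subseteq H$.

By (iii), there are infinitely many $k$ such that
$$
\dist\Bigl(y,\sum_i\langle x_i\rangle_{r_k(x_i)}\Bigr)\ge\delta_k
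\quad\text{and}\quad\sum_ir_k(x_i)^{-1/3}\le1.
$$
For each such $k$, Lemma \ref{lem:kronecker} gives $1\le n_k\le6/\delta_k$ with $\|n_ky\|\ge1/6$ and $\|n_kx_i\|\le r_k(x_i)^{-1/3}$ for all $i$. As $\kappa(n_k)\le k$, the integer $n_k$ lies in every $S_{x_i}$. If the $n_k$ take infinitely many values, \eqref{eq:infinite} follows.

Otherwise some value $n$ occurs infinitely often, and so $nx_i=0$ for all $i$. Then all positive multiples of $n$ lie in every $S_{x_i}$. For each $m$, one of $\|mny\|$ and $\|(m+1)ny\|$ is at least $1/12$. So \eqref{eq:infinite} holds again.

If $H=\T$, use instead the sets $S_x:=\{n:\|nx\|\le1/\log(n+2)\}$. Their finite intersections are infinite by Dirichlet's approximation theorem. (This case is due to Hart and Kunen \cite{HK}.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:james}]
The example imitates James's Banach space \cite{James}. For $\bm z\in\T^\omega$, define
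$$
v(\bm z):=\sup\Bigl(\sum_i\Bigl\|\sum_{n\in I_i}z_n\Bigr\|^2\Bigr)^{1/2},
$$
where the supremum is over finite families of disjoint finite intervals $I_i\subseteq\omega$. The function $v$ is symmetric, subadditive and lower semicontinuous, and
$$
\sup_n\|z_n\|\le v(\bm z)\le\sum_n\|z_n\|.
$$
It follows that $V:=\{\bm z:v(\bm z)<\infty\}$ is a group on which $v$ is a complete norm. For $\bm z\in V$ we have $v(\bm z\mathbf 1_{[N,\infty)})\to0$, since otherwise we could concatenate families of intervals and get $v(\bm z)=\infty$. So the finitely supported sequences are dense, and $V$ is separable. Now let
$$
H:=\{x\in\T:(n!x)_{n\in\omega}\in V\}.
$$
This subgroup is $F_\sigma$ by lower semicontinuity. It is Polishable, because it is identified with the closed subgroup $\{\bm z:z_n=n!z_0\text{ for all }n\}$ of $V$.

Suppose that $H$ is $\star$-characterized. The point $x_0$ of Lemma \ref{lem:factorial} lies in $H$; let $\sigma$ be given by Lemma \ref{lem:hump}. Using Lemma \ref{lem:factorial}, recursively choose increasing integers $p_j\ge4^j$ and a $\sigma$-separated sequence $(h_j)$ such that
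$$
\sum_n\Bigl\|n!h_j-\frac{(-1)^j}{j+4}\mathbf 1_{\{p_j\}}(n)\Bigr\|\le\frac4{p_j}.
$$
For signs $c_j=\pm1$, let $\bm z^{c}$ have the value $c_j(-1)^j/(j+4)$ at $p_j$, and the value $0$ elsewhere. The errors above are summable, so $\sum_jc_jh_j\in H$ if and only if $v(\bm z^c)<\infty$.

If all $c_j=1$, then the sum of $\bm z^c$ over an interval is bounded in norm by its first nonzero term. Hence $v(\bm z^c)^2\le\sum_j(j+4)^{-2}$, and $\sum_jh_j\in H$. If $c_j=(-1)^j$, then there are infinitely many disjoint intervals on which the sum lies in $[1/4,1/2]$. Hence $\sum_j(-1)^jh_j\notin H$. This contradicts Lemma \ref{lem:hump}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:b}]
Let $|H|<\mathfrak b$. We verify Theorem \ref{thm:star}(iii) with $r_k(x):=k+1$, by a stabilization argument which goes back to \cite{BDS}. There are fewer than $\mathfrak b$ finite tuples in $H$. So there is a sequence $\delta_k$ decreasing to $0$ such that, for each tuple $x_1,\dots,x_d\in H$ and all large $k$, every nonzero element of $\sum_i\langle x_i\rangle_{2k+3}$ has norm greater than $2\delta_k$.

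Suppose that $\|y-z_k\|<\delta_k$ for all large $k$, where $z_k\in\sum_i\langle x_i\rangle_{k+1}$. Then $\|z_{k+1}-z_k\|<2\delta_k$, so $(z_k)$ is eventually constant. Hence $y\in H$, as required.

It remains to find a subgroup of size at most $\mathfrak b$ which is not $\star$-characterized. If $\mathfrak b=\mathfrak c$, Theorem \ref{thm:james} provides one. So assume $\mathfrak b<\mathfrak c$.

Let $\mathcal A$ consist of the ranges of an unbounded family of $\mathfrak b$ strictly increasing functions. For each increasing $f\in\omega^\omega$ with $f(n)>n$, some $A\in\mathcal A$ misses $(n,f(n)]$ for infinitely many $n$. Indeed, otherwise the whole family would be eventually dominated by $k\mapsto f^{2k}(0)$, where the exponent denotes iteration.

Fix an irrational $x_0$. Choose reals $e_n$ representing elements of $\langle x_0\rangle$, with $e_0<1/3$ and $0<e_{n+1}<e_n/3$. The points $x_A:=\sum_{n\in A}e_n$, for $A\subseteq\omega$, are distinct in $\T$. Let $H$ be generated by $x_0$ and $\{x_A:A\in\mathcal A\}$, so that $|H|\le\mathfrak b$.

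Suppose that $H$ is $\star$-characterized, and take $\sigma$ from Lemma \ref{lem:hump}. Choose $f$ as above such that
$$
2e_{f(n)}\le4^{-n-1}\sigma(x_F,i)\quad\text{for all }F\subseteq[0,n]\text{ and }i\le n.
$$
Pick $A\in\mathcal A$ and $-1=n_{-1}<n_0<n_1<\cdots$ such that, for all $j\ge0$, the set $A$ misses $(n_j,f(n_j)]$ and $F_j:=A\cap(n_{j-1},n_j]$ is nonempty. For $j\ge1$ we have $\|x_{F_j}\|\le2e_{f(n_{j-1})}$. So $(x_{F_j})$ is $\sigma$-separated, and its sum is $x_A\in H$. By Lemma \ref{lem:hump}, all $\mathfrak c$ subsums of this series belong to $H$. This contradicts $|H|<\mathfrak c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
The implication (i) $\Rightarrow$ (ii) is contained in \cite[Theorem 2.5]{FKLT}.

\medskip

(ii) $\Rightarrow$ (iii). We use the notation of Section \ref{sec:aux}. By Proposition \ref{prop:polish}, $H$ is Polishable, with complete norm $|\cdot|$. Let $D$ be a countable dense subgroup, and write it as an increasing union of finite sets $D_k$. Fix $S\in\F$ with $D\subseteq G_S$. Choose integers $1\le N_0<N_1<\cdots$, and then reals $\delta_k>0$, such that
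\begin{align*}
\|a_nd\|&\le2^{-k}&&\text{for all }d\in D_k\text{ and }n\in S\text{ with }n\ge N_k,\\
|a_n|\delta_k&\le2^{-k}&&\text{for all }n<N_{k+1}.
\end{align*}
For $l\ge1$, let $(\rho_{l,i})_i$ be given by Lemma \ref{lem:domination} for $S$ and $\varepsilon=1/l$. Define
$$
W_i:=\{x\in H:|x|<2^{-i},\text{ and }|x|<\rho_{l,i}\text{ for }1\le l\le i\}.
$$

Let $\bm x\in\prod_iW_i$ and $y\in\Ld(D_k+\Sigma(\bm x))$. For all large $k$, choose $d_k\in D_k$ and $z_k=\sum_ic_{k,i}x_i\in\Sigma(\bm x)$ with $\|y-d_k-z_k\|<\delta_k$. There is an infinite set $M$ of such $k$ along which each coefficient $c_{k,i}$ is eventually constant. Since $\sum_i|x_i|<\infty$, the sequence $(z_k)_{k\in M}$ converges in $H$. Also $d_k+z_k\to y$ in $\T$. So, to prove that $y\in H$, it suffices to show that $(d_k)_{k\in M}$ is Cauchy in $H$.

Fix $l\ge1$. For $i<l$, choose $e_i\in D$ such that $x_i':=x_i-e_i$ satisfies $|x_i'|<\rho_{l,i}$. For $i\ge l$, put $x_i':=x_i$; the same inequality then holds. Let $k<k'$ in $M$ be so large that
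$$
(2l+4)2^{-k}\le\rho_{l,0},\qquad e_i\in D_k\ \text{ and }\ c_{k,i}=c_{k',i}\ \text{ for all }i<l.
$$
Take $N\ge l$ such that $c_{s,i}=0$ whenever $k\le s\le k'$ and $i>N$. Put $g:=d_k-d_{k'}$ and $w(n):=2\sum_{i\le N}\|a_nx_i'\|$. We estimate $\|a_ng\|$ for $n\in S$.

If $n<N_k$, then
$$
\|a_ng\|\le2^{1-k}+\|a_n(z_{k'}-z_k)\|\le2^{1-k}+w(n).
$$
If $N_s\le n<N_{s+1}$ with $k\le s<k'$, write
$$
g=d_k-d_s+(d_s+z_s-y)+(y-d_{k'}-z_{k'})+(z_{k'}-z_s).
$$
After multiplication by $a_n$, each of the first four terms has norm at most $2^{-k}$. The last one has norm at most $w(n)+2\sum_{i<l}\|a_ne_i\|\le w(n)+2l\cdot2^{-k}$. Finally, if $n\ge N_{k'}$, then $\|a_ng\|\le2^{1-k}$.

In all cases $\|a_ng\|\le\rho_{l,0}+w(n)$. Lemma \ref{lem:domination} gives $|d_k-d_{k'}|\le1/l$, as required.

\medskip

(iii) $\Rightarrow$ (i). If $H=\T$, take the zero sequence. So assume $H\ne\T$. We may also assume that the $W_i$ decrease. Enumerate $\bigcup_kD_k$ as $g_1,g_2,\dots$, allowing repetitions. This union is a group, so there are positive integers $l(k)\to\infty$, defined for $k\ge k_*$, such that
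$$
\sum_{i\le l(k)}\langle g_i\rangle_{2l(k)^3}\subseteq D_k.
$$
Consider the finite nonempty sets
$$
\Omega_k:=\{(k,n):n\in\omega,\ n\le6/\delta_k,\ \|ng_i\|\le1/l(k)\text{ for all }i\le l(k)\}.
$$
We use $\Omega:=\bigcup_{k\ge k_*}\Omega_k$ in place of $\omega$, and put $a_{(k,n)}:=n$.

We define a submeasure by coverings, in the manner of \cite{HC}. A \emph{tile of level} $m\ge1$ is a set
$$
Q(z,m):=\{(k,n)\in\Omega:\|nz\|>1/m\},\quad\text{where }z\in W_{m^5},
$$
and its \emph{cost} is $1/m$. For finite $A\subseteq\Omega$, let $\varphi(A)$ be the minimum of $1$ and the infimum of the total costs of finite covers of $A$ by tiles. For infinite $A$, take the supremum over its finite subsets. Then $\varphi$ is a lower semicontinuous submeasure. Hence, by \cite{Sol},
$$
\I:=\Bigl\{A\subseteq\Omega:\lim_{j\to\infty}\varphi\Bigl(A\cap\bigcup_{k\ge j}\Omega_k\Bigr)=0\Bigr\}
$$
is an analytic $P$-ideal, provided that it is proper.

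Let $x\in H$ and $m\ge1$. By density, $x=g_i+z$ for some $i$ and some $z\in W_{m^5}$. Since $l(k)\to\infty$, the set $\{(k,n)\in\Omega:\|nx\|>2/m\}$ is contained in $Q(z,m)$ modulo a finite set. As $m$ is arbitrary, $x\in\sH_{\bm a}(\I)$.

Conversely, suppose that $y\in\T$ and
$$
A:=\{(k,n)\in\Omega:\|ny\|\ge1/6\}\in\I.
$$
We show that $y\in H$. This gives $\sH_{\bm a}(\I)\subseteq H$ and, since $H\ne\T$, it also shows that $\I$ is proper.

Choose $k_*\le k_0<k_1<\cdots$ such that $\varphi(A\cap\bigcup_{k\ge k_j}\Omega_k)<2^{-j-2}$. For each $j$, cover the finite set $A\cap\bigcup_{k_j\le k<k_{j+1}}\Omega_k$ by finitely many tiles of total cost less than $2^{-j-2}$. Altogether we obtain countably many tiles $Q(z_t,m_t)$ with $\sum_t1/m_t\le1/2$. For each $k\ge k_0$, there is a finite set $E_k$ of indices $t$ such that the corresponding tiles cover $A\cap\Omega_k$.

We claim that
\begin{equation}\label{eq:close}
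\dist\Bigl(y,\ D_k+\sum_{t\in E_k}\langle z_t\rangle_{m_t^3}\Bigr)<\delta_k\quad\text{for all }k\ge k_0.
\end{equation}
If this fails for some $k$, apply Lemma \ref{lem:kronecker} to the points $g_i$ for $i\le l(k)$, with $r=2l(k)^3$ and $\varepsilon=1/l(k)$, together with the points $z_t$ for $t\in E_k$, with $r=m_t^3$ and $\varepsilon=1/m_t$. The sum of the numbers $1/(r\varepsilon^2)$ is at most $1/2+1/2$. The lemma gives $n$ such that $(k,n)\in A\cap\Omega_k$, and $(k,n)\notin Q(z_t,m_t)$ for all $t\in E_k$. This is a contradiction.

List the points $z_t$ in order of increasing level, repeating each one $m_t^3$ times, and append zeros if the list is finite. Call the resulting sequence $\bm x$. There are at most $m$ tiles of level $m$, so the points of level at most $m$ occupy at most the first $m^5$ places. Hence $x_i\in W_i$ for all $i$. By \eqref{eq:close} and (iii), we conclude that $y\in\Ld(D_k+\Sigma(\bm x))\subseteq H$.
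\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
If $H\in\mathscr H(\I)$ is analytic, then by Theorem \ref{thm:analytic} it is Polishable and it is characterized by an analytic $P$-ideal. The latter implies that $H$ is $F_{\sigma\delta}$, by \cite[Theorem 2.5(i)]{FKLT}.
\end{proof}

\end{document}
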